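\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cp}[1]{#1^{\langle m\rangle}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CT}{\widetilde{\mathcal{T}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\mb}{\boldsymbol{\mu}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}

\title{The Completions of the $m$-Cover Posets and the Bouncing Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
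We describe the Dedekind--MacNeille completion of the $m$-cover poset of every finite bounded poset as an explicit set of multichains. For the Tamari lattice we show that these multichains are the bounced strip decompositions of the $m$-Dyck paths. This proves a conjecture of Kallipoliti and M\"uhle. For a semidistributive lattice we bound the size of the completion from below by the number of multichains in the kappa order. We deduce that for a Cambrian lattice of any finite Coxeter group this size is at least the Fu{\ss}--Catalan number, and we determine all cases of equality. Finally, we show that the cyclic Tamari lattice produces semidistributive lattices counted by the Fu{\ss}--Catalan numbers of type $B$.
\end{abstract}

\maketitle

\section{Introduction and Results}

Every finite poset $P$ is contained in a smallest lattice, its Dedekind--MacNeille completion $\DM(P)$, but it is usually hard to say which elements have to be added. This article answers that question for the \emph{$m$-cover posets} $\cp{P}$ of Kallipoliti and M\"uhle \cite{KM}. For a bounded poset $P$, the poset $\cp{P}$ consists of the multichains with $m$ terms in which every term is the least element $\hat0$, the last term, or one fixed lower cover of the last term. It is ordered componentwise. Theorem~1.4 of \cite{KM} states that the completion of the $m$-cover poset of the Tamari lattice $\TT_n$ is isomorphic to the $m$-Tamari lattice $\TT_n^{(m)}$ of Bergeron and Pr\'eville-Ratelle \cite{BP}. It does not identify the elements of the completion, and it concerns only the lattices $\TT_n$.

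In the first part of this article we compute the completion for every $P$. For $y\in\DM(P)$, let $C(y)$ be the smallest subset of $\DM(P)$ that is closed under meets and contains $\hat0$, $y$, and all elements $y\wedge p$ such that $p\lessdot q$ is a cover relation of $P$ with $y\leq q$. Put
\[
P^{[m]}=\bigl\{(x_1,\ldots,x_m)\in\DM(P)^m \mid x_1\leq\cdots\leq x_m\text{ and }x_i\in C(x_m)\text{ for all }i\bigr\},
\]
and order this set componentwise.

\begin{theorem}\label{thm:completion}
For every finite bounded poset $P$ and every $m>0$ we have $\DM\bigl(\cp{P}\bigr)\cong P^{[m]}$. Meets in $P^{[m]}$ are computed componentwise.
\end{theorem}

More can be said about a semidistributive lattice $L$. To each $y\in L$ we attach a poset $\Pi(y)$ of join-irreducible elements, see Section~\ref{sec:sd}. Let $\Omega$ denote the order polynomial, and let $Z_\kappa(L,m)$ be the number of multichains with $m$ terms in Enomoto's kappa order on $L$ \cite{EnK}.

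\begin{theorem}\label{thm:sd}
For every finite semidistributive lattice $L$ and every $m>0$ we have
\[
\bigl\lvert\DM\bigl(\cp{L}\bigr)\bigr\rvert\;\geq\;\sum_{y\in L}\Omega\bigl(\Pi(y),m\bigr)\;\geq\;Z_\kappa(L,m).
\]
If $\hat0$ is the meet of the coatoms of $L$, then the first inequality is an equality, and $\DM\bigl(\cp{L}\bigr)$ is semidistributive and has $m$ times as many join-irreducible elements as $L$.
\end{theorem}

In the second part we apply these results. Kallipoliti and M\"uhle cut an $m$-Dyck path into $m$ ordinary Dyck paths, and then rearrange these by a fixed sequence of meets and joins, which they call \emph{bouncing}. They conjectured that the resulting tuples realize $\TT_n^{(m)}$ inside $(\TT_n)^m$ \cite[Conjecture~3.28]{KM}, and they checked this by computer for $n\leq5$, $m\leq7$ and for $n=6$, $m\leq4$. We prove the conjecture and identify the tuples. Let $\zeta$ send an $m$-Dyck path to its bounced tuple.

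\begin{theorem}\label{thm:bouncing}
For all $m,n>0$ the map $\zeta$ is an isomorphism from $\TT_n^{(m)}$ onto $\TT_n^{[m]}$. When Dyck paths are viewed as plane forests, $\TT_n^{[m]}$ consists of the multichains in which every term is a pruning of the last term.
\end{theorem}

Prunings are defined in Section~\ref{sec:forests}. Theorems~\ref{thm:completion} and \ref{thm:bouncing} contain \cite[Theorem~1.4]{KM}, and our proofs do not use that result.

The Tamari lattices are special cases of Reading's Cambrian lattices $\CC_\gamma$ \cite{RCamb}, where $\gamma$ is a Coxeter element of a finite Coxeter group $W$. It is reported in \cite[Section~1]{KM}, without proof, that beyond the Tamari and dihedral cases the completion of $\cp{\CC_\gamma}$ has too many elements. We prove this for all finite Coxeter groups. Write $\Cat^{(m)}(W)$ for the Fu{\ss}--Catalan number of $W$. Call $(W,\gamma)$ \emph{linear} if $W$ has type $A$ and $\gamma$ is the product of the simple reflections in their order along the Coxeter diagram.

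\begin{theorem}\label{thm:cambrian}
Let $\gamma$ be a Coxeter element of a finite Coxeter group $W$, and let $m\geq2$. Then
\[
\bigl\lvert\DM\bigl(\cp{\CC_\gamma}\bigr)\bigr\rvert\geq\Cat^{(m)}(W).
\]
Equality holds if and only if every irreducible component of $(W,\gamma)$ is linear or has rank at most two. In all other cases the ratio of the two sides tends to infinity with $m$.
\end{theorem}

Hence, outside the cases of equality, no lattice with $\Cat^{(m)}(W)$ elements contains $\cp{\CC_\gamma}$ as a subposet. It is suggested in \cite{KM} that a different starting lattice might do better. We confirm this in type $B$, using the cyclic Tamari lattice $\CT_n$ of Barkley and Defant \cite{BD}.

\begin{theorem}\label{thm:cyclic}
For $m>0$ and $n\geq2$ the lattice $\DM\bigl(\cp{\CT_n}\bigr)$ is semidistributive and has $\binom{(m+1)n}{n}=\Cat^{(m)}(B_n)$ elements.
\end{theorem}

We add some comments on earlier work. The closest result is due to Pons \cite{Pons}, who realized $\TT_n^{(m)}$ by certain chains in $\TT_n$ and remarked that her realization seems to correspond to the completion of the $m$-cover poset. Thus it was known that $\TT_n^{(m)}$ can be realized by multichains, and the embedding in Lemma~\ref{lem:embedding} comes directly from \cite{BFP}. What is new in Theorem~\ref{thm:bouncing} is that bouncing computes this embedding, and that its image is the completion. The posets $\Pi(y)$ and the admissible sequences in Section~\ref{sec:sd} are modelled on Enomoto's work on monobricks and on simple objects of torsion-free classes \cite{EnM}, although we use no representation theory.

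Lattices with $\Cat^{(m)}(W)$ elements exist for every $W$ by work of Stump, Thomas and Williams \cite{STW}, but in type $A$ they are not the $m$-Tamari lattices. Ceballos, Padrol and Sarmiento \cite{CPS} constructed type $B$ analogues of the $m$-Tamari lattices by other means, and we do not compare them with those of Theorem~\ref{thm:cyclic}. We do not know whether suitable starting lattices exist in types $D$, $E$, $F$ and $H$, so the problem of defining $m$-Tamari lattices for all Coxeter groups is not solved here.

Section~\ref{sec:general} contains the proofs of Theorems~\ref{thm:completion} and \ref{thm:sd}. Section~\ref{sec:tamari} is devoted to Theorem~\ref{thm:bouncing}, and Section~\ref{sec:coxeter} to Theorems~\ref{thm:cambrian} and \ref{thm:cyclic}.

\section{The Completion of the $m$-Cover Poset}\label{sec:general}

\subsection{Posets and Lattices}
All posets are finite, and $[m]=\{1,\ldots,m\}$. In a tuple, an exponent indicates that an entry is repeated. Thus $\cp{P}$ consists of the $m$-tuples $(\hat0^a,p^b,q^c)$ with $a,b,c\geq0$, where $p\lessdot q$ or $p=q$.

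A subposet of a lattice is \emph{join-dense} if every element of the lattice is a join of its elements, and \emph{meet-dense} is defined dually. Up to isomorphism, $\DM(P)$ is the only lattice in which $P$ is both join-dense and meet-dense \cite[Chapter~7]{DP}.

For a lattice $L$, we denote by $J(L)$ and $M(L)$ the sets of join- and meet-irreducible elements. We write $j_\star$ for the lower cover of $j\in J(L)$, and $\mu^\star$ for the upper cover of $\mu\in M(L)$. The \emph{order polynomial} $\Omega(Q,m)$ of a poset $Q$ counts the order-preserving maps $Q\to[m]$, or equivalently the multichains of $m-1$ order ideals of $Q$. It has degree $\lvert Q\rvert$ and a positive leading coefficient.

\subsection{The Construction of the Completion}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Let $K\subseteq\DM(P)^m$ be the set of componentwise meets of nonempty subsets of $\cp{P}$. It contains $(\hat1^m)$, so it is a lattice in which $\cp{P}$ is meet-dense. Each $\xx=(x_1,\ldots,x_m)\in K$ is a multichain. It is therefore the componentwise join of the tuples $(\hat0^{i-1},p^{m-i+1})$ with $i\in[m]$, $p\in P$ and $p\leq x_i$. So $\cp{P}$ is also join-dense in $K$, and $K\cong\DM\bigl(\cp{P}\bigr)$. It remains to show that $K=P^{[m]}$.

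Let $\xx$ be the meet of $A\subseteq\cp{P}$. Then $x_i=\bigwedge_{\mathbf{p}\in A}(x_m\wedge p_i)$. For $\mathbf{p}\in A$ we have $x_m\leq p_m$, and $p_i$ is $\hat0$, $p_m$ or a lower cover of $p_m$. Hence $x_i\in C(x_m)$, and $K\subseteq P^{[m]}$.

Conversely, fix $y\in\DM(P)$ and $i\in[m]$. The set of all $x\leq y$ with $(x^i,y^{m-i})\in K$ is closed under meets. It contains $y$, because $(y^m)$ is the meet of the tuples $(q^m)$ with $q\in P$ and $y\leq q$. Meeting $(y^m)$ with $(\hat0^i,\hat1^{m-i})$ shows that it contains $\hat0$. Meeting $(y^m)$ with $(p^i,q^{m-i})$ shows that it contains $y\wedge p$ whenever $p\lessdot q$ and $y\leq q$. So it contains $C(y)$. Finally, every $\xx\in P^{[m]}$ is the meet of the $m$ tuples $(x^i,y^{m-i})$ with $i\in[m]$, $x=x_i$ and $y=x_m$. Hence $\xx\in K$.
\end{proof}

In particular, $\lvert P^{[m]}\rvert$ is the sum over all $y$ of the number of multichains with $m-1$ terms in $C(y)$. For a lattice the description of $C(y)$ simplifies. Let $C^\circ(y)$ be the set of elements $y\wedge\bigwedge A$, where $A$ is a possibly empty subset of $\{\mu\in M(L)\mid y\leq\mu^\star\}$.

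\begin{lemma}\label{lem:lattice}
In a lattice $L$ we have $C(y)=C^\circ(y)\cup\{\hat0\}$. If $\hat0$ is the meet of the coatoms, then $C(y)=C^\circ(y)$.
\end{lemma}
\begin{proof}
Clearly $C^\circ(y)\subseteq C(y)$. Let $p\lessdot q$ and $y\leq q$, and choose $\mu$ maximal with $p\leq\mu$ and $q\not\leq\mu$. Every element strictly above $\mu$ lies above $q$, so $\mu\in M(L)$ and $y\leq q\leq\mu^\star$. Moreover $q\wedge\mu=p$, so $y\wedge p=y\wedge\mu\in C^\circ(y)$. The second claim holds because every coatom $\mu$ is meet-irreducible with $y\leq\mu^\star$.
\end{proof}

\subsection{Semidistributive Lattices}\label{sec:sd}
We use the following standard facts, see \cite[Chapter~II]{FJN} and \cite{Bar,RST}.

A finite lattice $L$ is semidistributive if and only if for each $j\in J(L)$ the set $\{x\mid j_\star\leq x,\ j\not\leq x\}$ has a greatest element $\kappa(j)$, and for each $\mu\in M(L)$ the set $\{x\mid x\leq\mu^\star,\ x\not\leq\mu\}$ has a least element. In that case $\kappa\colon J(L)\to M(L)$ is a bijection, and the least element belonging to $\mu=\kappa(j)$ is $j$. Consequently:
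\begin{equation}\label{eq:dichotomy}
\text{if }x\leq\kappa(j)^\star,\text{ then exactly one of }j\leq x\text{ and }x\leq\kappa(j)\text{ holds.}
\end{equation}

For the rest of this section let $L$ be semidistributive. Each cover relation $x\lessdot y$ has a unique \emph{label} $j\in J(L)$ with $x\vee j=y$ and $x\wedge j=j_\star$. Let $D(y)$ and $U(y)$ be the sets of labels of the cover relations directly below and directly above $y$. Then $y=\bigvee D(y)=\bigwedge\kappa(U(y))$. A set $A\subseteq J(L)$ is \emph{orthogonal} if $j\leq\kappa(k)$ for all distinct $j,k\in A$. Both $D$ and $U$ are bijections from $L$ to the family of orthogonal sets. Hence \emph{rowmotion}
\[
\row(y)=\bigwedge\kappa\bigl(D(y)\bigr)
\]
is a permutation of $L$ with $U(\row(y))=D(y)$. Orthogonality of $D(y)$ gives
\begin{equation}\label{eq:labels}
y\leq\kappa(j)^\star\quad\text{and}\quad j_\star\leq\row(y)\qquad\text{for all }j\in D(y).
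\end{equation}
The \emph{kappa order} \cite{EnK} is defined by $u\leq_\kappa z$ if $u\leq z$ and $\row(u)\geq\row(z)$.

For $y\in L$ we consider the subposet
\[
\Pi(y)=\bigl\{j\in J(L)\mid j\leq y\leq\kappa(j)^\star\bigr\}
\]
of $L$. It contains $D(y)$ by \eqref{eq:labels}.

\begin{proposition}\label{prop:ideals}
The map $x\mapsto\{j\in\Pi(y)\mid j\leq x\}$ is an isomorphism from $C^\circ(y)$ to the lattice of order ideals of $\Pi(y)$.
\end{proposition}
\begin{proof}
If $y\leq\kappa(j)^\star$, then $y\leq\kappa(j)$ or $j\in\Pi(y)$ by \eqref{eq:dichotomy}. So $C^\circ(y)$ consists of the elements $x_A=y\wedge\bigwedge\kappa(A)$ with $A\subseteq\Pi(y)$. Again by \eqref{eq:dichotomy}, we have $z\leq x_A$ if and only if $z\leq y$ and no element of $A$ lies below $z$. Hence $x_A$ depends only on the order filter of $\Pi(y)$ generated by $A$, and this filter is $\{j\in\Pi(y)\mid j\not\leq x_A\}$. The resulting bijection between $C^\circ(y)$ and the filters reverses order in both directions.
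\end{proof}

Call a sequence $(A_1,\ldots,A_m)$ of orthogonal sets \emph{admissible} if
\[
k\leq\kappa(j)\quad\text{and}\quad j\leq\kappa(k)^\star\qquad\text{whenever }j\in A_i,\ k\in A_{i'}\text{ and }i<i'.
\]

\begin{lemma}\label{lem:admissible}
The number of admissible sequences with $m$ terms is $\sum_{y\in L}\Omega(\Pi(y),m)$.
\end{lemma}
\begin{proof}
Fix $y$. We count the admissible sequences whose union $A$ has join $y$. In such a sequence $j\leq\kappa(k)^\star$ for all $j,k\in A$, so $A\subseteq\Pi(y)$. By \eqref{eq:dichotomy}, elements $j,k\in\Pi(y)$ satisfy $k\leq\kappa(j)$ if and only if $j\not\leq k$.

A set $A\subseteq\Pi(y)$ has join $y$ if and only if it generates $\Pi(y)$ as an order ideal. Indeed, if $\bigvee A=y$ and $j\in\Pi(y)$, then some $k\in A$ is not below $\kappa(j)$, so $j\leq k$. The converse follows from $D(y)\subseteq\Pi(y)$.

We are thus counting sequences of disjoint subsets of $\Pi(y)$ whose union generates $\Pi(y)$, and in which $k$ occurs strictly earlier than $j$ whenever both occur and $j<k$. These correspond bijectively to the multichains of order ideals $\Pi(y)=I_1\supseteq\cdots\supseteq I_m\supseteq I_{m+1}=\emptyset$. In one direction, $I_i$ is generated by $A_i\cup\cdots\cup A_m$. In the other, $A_i$ is the set of maximal elements of $I_i$ that are not in $I_{i+1}$. There are $\Omega(\Pi(y),m)$ such multichains.
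\end{proof}

For a multichain $z_1\leq_\kappa\cdots\leq_\kappa z_m$ put $z_0=\hat0$, so that $\row(z_0)=\hat1$, and define
\begin{equation}\label{eq:phi}
\Phi(z_1,\ldots,z_m)=(A_1,\ldots,A_m),\qquad A_i=\bigl\{j\in D(z_i)\mid j\leq\row(z_{i-1})\bigr\}.
\end{equation}

\begin{proposition}\label{prop:injection}
The map $\Phi$ is an injection from the multichains in the kappa order to the admissible sequences.
\end{proposition}
\begin{proof}
Each $A_i$ is orthogonal. Let $j\in A_i$ and $k\in A_{i'}$ with $i<i'$. Then $k\leq\row(z_{i'-1})\leq\row(z_i)\leq\kappa(j)$, and $j\leq z_i\leq z_{i'}\leq\kappa(k)^\star$ by \eqref{eq:labels}. So the sequence is admissible.

Since rowmotion is a bijection, injectivity follows once we show that
\[
\row(z_i)=\row(z_{i-1})\wedge\bigwedge\kappa(A_i).
\]
The left side is clearly below the right side. For the converse it suffices to prove $\row(z_{i-1})\leq\kappa(j)$ for each $j\in D(z_i)\setminus A_i$. For such a $j$ there is some $k\in D(z_{i-1})$ with $j\not\leq\kappa(k)$. On the other hand, \eqref{eq:labels} gives $j_\star\leq\row(z_i)\leq\row(z_{i-1})\leq\kappa(k)$. The definition of $\kappa(j)$ now yields $\kappa(k)\leq\kappa(j)$, and hence $\row(z_{i-1})\leq\kappa(j)$.
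\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
The first inequality and its equality case follow from Theorem~\ref{thm:completion}, Lemma~\ref{lem:lattice} and Proposition~\ref{prop:ideals}. The second inequality follows from Lemma~\ref{lem:admissible} and Proposition~\ref{prop:injection}.

Now let $\hat0$ be the meet of the coatoms, so that $C(y)=C^\circ(y)$ for all $y$. For $j\in J(L)$ and $\mu=\kappa(j)$ put
\[
\jj_i=\bigl(\hat0^{i-1},j^{m-i+1}\bigr),\qquad \mb_i=\bigl(\mu^i,(\mu^\star)^{m-i}\bigr).
\]
By the proof of Theorem~\ref{thm:completion}, the tuples $\jj_i$ with $i\in[m]$ are join-dense in $L^{[m]}$, and the tuples $\mb_i$ with $i\in[m]$ are meet-dense. So all irreducible elements occur among them. We claim:
\begin{equation}\label{eq:claim}
\text{if }\xx\in L^{[m]},\ j_\star\leq x_i\text{ and }j\not\leq x_i,\text{ then }\xx\leq\mb_i.
\end{equation}
If $j\not\leq x_m$, then $x_m\leq\mu$ and the claim holds. Otherwise, since $x_i\in C^\circ(x_m)$, there is some $\nu\in M(L)$ with $x_i\leq\nu$, $j\not\leq\nu$ and $j\leq x_m\leq\nu^\star$. Then $\nu\leq\mu$, and $\nu<\mu$ would give $j\leq\nu^\star\leq\mu$. So $\nu=\mu$, which proves \eqref{eq:claim}.

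The only lower cover of $\jj_i$ is $(\hat0^{i-1},j_\star,j^{m-i})$. By \eqref{eq:claim}, $\mb_i$ is the greatest element that lies above this lower cover but not above $\jj_i$. If $\xx>\mb_i$, then \eqref{eq:claim} gives $x_i\geq\mu\vee j=\mu^\star$. So the only upper cover of $\mb_i$ is $\mb_{i-1}$. By \eqref{eq:dichotomy}, $\jj_i$ is the least element that lies below $\mb_{i-1}$ but not below $\mb_i$. Hence $L^{[m]}$ is semidistributive, and its join-irreducible elements are the $m\lvert J(L)\rvert$ tuples $\jj_i$.
\end{proof}

\begin{remark}
The lattice $L^{[m]}$ lies between $\cp{L}$ and $L^m$, so its length is $m$ times that of $L$ by \cite[Proposition~2.2]{KM}. If $\hat0$ is the meet of the coatoms, it follows that $L^{[m]}$ is extremal if and only if $L$ is. In that case it is trim, because extremal semidistributive lattices are trim \cite{TW}.
\end{remark}

\section{Application: The $m$-Tamari Lattices}\label{sec:tamari}

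\subsection{Dyck Paths and Forests}\label{sec:forests}
An \emph{$m$-Dyck path} $\pf$ of height $n$ is a path of north- and east-steps from $(0,0)$ to $(mn,n)$ that never goes below the line $x=my$. If its $k$-th north-step has abscissa $u_k$, then its \emph{area sequence} is given by $a_k=m(k-1)-u_k$. We have $a_{k+1}\leq a_k+m$, and therefore
\[
d(k,l):=\min\{a_j-a_k\mid k<j\leq l\}\leq m\qquad\text{for }1\leq k<l\leq n.
\]

A \emph{forest} on $[n]$ is a transitive set $Y$ of pairs $(k,l)$ with $1\leq k<l\leq n$ such that $(k,l)\in Y$ and $k<j<l$ imply $(k,j)\in Y$. These sets are the ancestor relations of the plane forests with $n$ vertices, numbered in preorder. We need two known descriptions of the rotation order.
\begin{itemize}
\item For $m=1$, the map $\pf\mapsto\{(k,l)\mid d(k,l)\geq1\}$ is an isomorphism from $\TT_n$ to the set of forests on $[n]$ ordered by inclusion, see \cite{HT} and \cite[Proposition~5]{BFP}. We identify these two lattices. Meets are then intersections.
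\item Replacing each north-step by $m$ north-steps is an isomorphism from $\TT_n^{(m)}$ onto an interval of $\TT_{mn}$ \cite[Proposition~4]{BFP}.
\end{itemize}

\emph{Row $g$} of a forest $Y$ is the set $\{l\mid(g,l)\in Y\}$. We call $h$ a \emph{child} of $g$ if $(g,h)\in Y$ and there is no $k$ with $g<k<h$ and $(k,h)\in Y$. Let $c_g$ be the number of children of $g$. A \emph{pruning} of $Y$ is obtained as follows: for each $g$, either keep row $g$, or choose a child $h$ of $g$ and delete all pairs $(g,l)$ with $l\geq h$.

\begin{lemma}\label{lem:prunings}
For $Y\in\TT_n$, the set $C(Y)$ consists of the prunings of $Y$. It is a sublattice of $\TT_n$ in which joins are unions, and it is a product of chains with $c_1+1,\ldots,c_n+1$ elements.
\end{lemma}
\begin{proof}
For $1\leq g\leq h\leq n$, let $\mu_{g,h}$ consist of all pairs except those $(k,l)$ with $g\leq k<h\leq l$. This is a forest. A forest is contained in $\mu_{g,h}$ if and only if it contains no pair $(k,h)$ with $g\leq k<h$.

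Suppose that $(g,l)\notin Y$, and let $h>g$ be minimal with $(g,h)\notin Y$. By transitivity $Y\subseteq\mu_{g,h}$, while $(g,l)\notin\mu_{g,h}$. So every forest is an intersection of forests $\mu_{g,h}$ with $g<h$.

A forest that strictly contains $\mu_{g,h}$ contains some $(k,h)$ with $g\leq k<h$. By transitivity it contains $(g,h)$, and then all pairs $(g,l)$. Hence it contains $\mu_{g+1,h}$. It follows that the meet-irreducible elements are the $\mu_{g,h}$ with $g<h$, and that $\mu_{g,h}^\star=\mu_{g+1,h}$.

Now $Y$ is contained in $\mu_{g,h}^\star$ but not in $\mu_{g,h}$ if and only if $h$ is a child of $g$. In that case, intersecting $Y$ with $\mu_{g,h}$ deletes exactly the pairs $(g,l)$ with $l\geq h$. So $C^\circ(Y)$ is the set of prunings. The empty forest is a pruning, since the first element of a nonempty row is a child. Lemma~\ref{lem:lattice} proves the first claim. The other claims follow because the rows are shortened independently, and the $c_g+1$ choices for row $g$ are nested.
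\end{proof}

\begin{lemma}\label{lem:count}
The set $\TT_n^{[m]}$ has as many elements as $\TT_n^{(m)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prunings} we have
\begin{equation}\label{eq:count}
\bigl\lvert\TT_n^{[m]}\bigr\rvert=\sum_Y\prod_{g=1}^n\binom{c_g+m-1}{c_g}.
\end{equation}
Give a vertex with $c$ children the weight $x\binom{c+m-1}{c}$. The generating functions $T$ of plane trees and $F$ of plane forests then satisfy $T=x(1-T)^{-m}$ and $F=(1-T)^{-1}$. Hence $F=1+TF=1+xF^{m+1}$. This is the equation for the generating function of $m$-Dyck paths by height.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bouncing}}
We first recall the map $\zeta$ from \cite[Section~3]{KM}. Let $h_s$ be the height of the $s$-th east-step of an $m$-Dyck path $\pf$. The \emph{strip decomposition} of $\pf$ is the tuple $\delta(\pf)=(\qf_1,\ldots,\qf_m)$, where $\qf_i$ is the Dyck path whose east-steps have heights $h_i,h_{i+m},\ldots,h_{i+(n-1)m}$. For $i<j$, the map $\beta_{i,j}$ on $(\TT_n)^m$ replaces the $i$-th entry by the meet, and the $j$-th entry by the join, of these two entries. The \emph{bouncing map} $\beta$ applies all $\beta_{i,j}$ in lexicographic order, starting with $\beta_{1,2}$. Finally, $\zeta=\beta\circ\delta$.

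Fix $\pf$. For a function $\theta\colon[n]\to[m]$ put
\[
X(\theta)=\{(k,l)\mid d(k,l)\geq\theta(k)\}.
\]
Writing $t$ for the constant function with value $t$, let $\chi(\pf)=\bigl(X(m),X(m-1),\ldots,X(1)\bigr)$. The set $X(1)$ is clearly a forest.

\begin{lemma}\label{lem:threshold}
Each $X(\theta)$ is a pruning of $X(1)$. In $\TT_n$ we have
\[
X(\theta)\wedge X(\theta')=X\bigl(\max(\theta,\theta')\bigr)\quad\text{and}\quad X(\theta)\vee X(\theta')=X\bigl(\min(\theta,\theta')\bigr).
\]
\end{lemma}
\begin{proof}
Row $g$ of $X(\theta)$ is an initial segment of row $g$ of $X(1)$. Suppose that it is a proper segment, and let $h$ be the first missing element. For $g<k<h$ we have $a_h-a_g<\theta(g)\leq a_k-a_g$, so $(k,h)\notin X(1)$. Hence $h$ is a child of $g$ in $X(1)$. The formulas follow because meets and joins of prunings are intersections and unions.
\end{proof}

\begin{lemma}\label{lem:embedding}
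The map $\chi$ is an isomorphism from $\TT_n^{(m)}$ onto $\TT_n^{[m]}$.
\end{lemma}
\begin{proof}
Replace each north-step of $\pf$ by $m$ north-steps. In the area sequence, $a_k$ is then replaced by $a_k,a_k+1,\ldots,a_k+m-1$. Index these positions by $(k,1),\ldots,(k,m)$. In the corresponding forest, $(k,t)$ is always an ancestor of $(k,t')$ for $t<t'$. For $k<l$, it is an ancestor of $(l,t')$ if and only if $d(k,l)\geq t$. By the two facts recalled in Section~\ref{sec:forests}, we have $\pf\leq\pf'$ if and only if $\chi(\pf)\leq\chi(\pf')$ componentwise. The image of $\chi$ lies in $\TT_n^{[m]}$ by Lemmas~\ref{lem:prunings} and \ref{lem:threshold}, and it is all of $\TT_n^{[m]}$ by Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bouncing}]
By Lemmas~\ref{lem:prunings} and \ref{lem:embedding} it suffices to show that $\zeta=\chi$. We have $h_s<k$ if and only if $s\leq u_k$. So the $k$-th north-step of $\qf_i$ has abscissa
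\[
\bigl\lvert\{t\geq0\mid i+tm\leq u_k\}\bigr\rvert=\Bigl\lfloor\frac{u_k+m-i}{m}\Bigr\rfloor,
\]
and the $k$-th entry of the area sequence of $\qf_i$ is $\lfloor(a_k+i-1)/m\rfloor$. Let $\theta_i(k)\in[m]$ be $m$ minus the remainder of $a_k+i-1$ modulo $m$. Then
\[
\Bigl\lfloor\frac{a_j+i-1}{m}\Bigr\rfloor>\Bigl\lfloor\frac{a_k+i-1}{m}\Bigr\rfloor\quad\text{if and only if}\quad a_j-a_k\geq\theta_i(k).
\]
Hence the forest of $\qf_i$ is $X(\theta_i)$.

For each $k$, the list $(\theta_1(k),\ldots,\theta_m(k))$ is a permutation of $[m]$. By Lemma~\ref{lem:threshold}, the map $\beta_{i,j}$ acts on all of these lists by putting the larger of the $i$-th and $j$-th entries in position $i$, and the smaller in position $j$. The maps $\beta_{1,2},\ldots,\beta_{1,m}$ therefore move the largest entry to position $1$. The maps $\beta_{2,3},\ldots,\beta_{2,m}$ then move the second largest entry to position $2$, and so on. At the end every list equals $(m,m-1,\ldots,1)$, which means that $\zeta(\pf)=\chi(\pf)$.
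\end{proof}

The proof shows that $\beta$ can be replaced by any sorting network without changing $\zeta$.

\begin{example}
Let $m=3$ and $(u_1,\ldots,u_5)=(0,2,2,8,10)$, as in \cite[Example~3.2]{KM}. The area sequence is $(0,1,4,1,2)$. With $R=\{(1,l)\mid 2\leq l\leq5\}$, the three strips are the forests
\[
\{(2,3)\},\qquad\{(2,3),(4,5)\},\qquad R\cup\{(2,3)\}.
\]
Bouncing moves the pair $(4,5)$ from the second forest to the third.
\end{example}

\section{Application: Other Coxeter Groups}\label{sec:coxeter}

\subsection{The Cambrian Lattices}
Let $(W,S)$ be a finite Coxeter system of rank $n$, equipped with the right weak order, which is a semidistributive lattice \cite{LC}. For $I\subseteq S$, let $w_I$ be the longest element of $W_I=\langle I\rangle$, and put $w_\circ=w_S$. If $W$ is irreducible with degrees $d_1,\ldots,d_n$ and Coxeter number $h$, then $\Cat^{(m)}(W)=\prod_i(mh+d_i)/d_i$. In general one takes the product over the components.

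Fix a reduced word for a Coxeter element $\gamma$. An element $w$ is \emph{$\gamma$-sortable} if its lexicographically first reduced subword in $\gamma\gamma\gamma\cdots$ uses weakly decreasing sets of letters from the successive copies of $\gamma$. The \emph{Cambrian lattice} $\CC_\gamma$ is the weak order on the $\gamma$-sortable elements. The \emph{cover reflections} of $w$ form the set $\cov(w)=\{wsw^{-1}\mid s\in S,\ ws<w\}$. They generate a parabolic subgroup $W(w)$ of rank $\lvert\cov(w)\rvert$. For $u,z\in\CC_\gamma$ write $u\preceq z$ if $W(u)\subseteq W(z)$. We use the following published results.
\begin{enumerate}
\item[(C1)] $\CC_\gamma$ is a sublattice of the weak order, and it consists of the least elements of the classes of a lattice congruence $\Theta_\gamma$. The map $w\mapsto ww_\circ$ sends the classes of $\Theta_\gamma$ to those of $\Theta_{\gamma^{-1}}$. The interval $[\hat0,w_I]$ of $\CC_\gamma$ is the Cambrian lattice of $W_I$ for the restriction of $\gamma$ \cite{RSort}.
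\item[(C2)] The Hasse diagram of $\CC_\gamma$ is $n$-regular \cite{RS}.
\item[(C3)] The poset $(\CC_\gamma,\preceq)$ is isomorphic to the noncrossing partition lattice of $W$, and $\preceq$ is the restriction of the shard intersection order. In particular, $u\preceq z$ implies $u\leq z$. See \cite{RClus} and \cite[Section~4 and Theorem~8.5]{RShard}.
\item[(C4)] The noncrossing partition lattice has $\Cat^{(m)}(W)$ multichains with $m$ terms, see \cite{Cha} and \cite[Section~3.5]{Arm}.
\end{enumerate}

By (C1), $\CC_\gamma$ is semidistributive. Its atoms are the elements of $S$. Distinct atoms of a semidistributive lattice are orthogonal, so $D(w_I)=I$. Now \eqref{eq:labels} gives $\kappa(s)^\star=\hat1$ for $s\in S$. The meet of the coatoms $\kappa(s)$ lies above no atom, so it is $\hat0$. Thus all of Theorem~\ref{thm:sd} applies to $\CC_\gamma$.

In simply-laced types the next lemma is known, see \cite{EnK}. We include a proof for all types.

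\begin{lemma}\label{lem:nc}
For $z\in\CC_\gamma$ we have $\cov(z)=\bigcup_{j\in D(z)}\cov(j)$, and $z$ has $\lvert\cov(z)\rvert$ lower covers. Moreover, $u\preceq z$ implies $u\leq_\kappa z$.
\end{lemma}
\begin{proof}
Let $\pi_\downarrow$ and $\pi^\uparrow$ send an element of $W$ to the least and the greatest element of its $\Theta_\gamma$-class. Consider a cover relation $x\lessdot y$ of the weak order between different classes. Let $t=yx^{-1}$ be the inversion that it adds, and let $j$ be its label in the weak order. Since $j\leq y$, $j\not\leq x$ and $j_\star\leq x$, we have $\cov(j)=\{t\}$. The equations $x\vee j=y$ and $x\wedge j=j_\star$ show that $j$ is not congruent to $j_\star$. So $j$ is $\gamma$-sortable, and its only lower cover in $\CC_\gamma$ is $\pi_\downarrow(j_\star)$. Applying the homomorphism $\pi_\downarrow$ to the same equations shows that $j$ is the label of $\pi_\downarrow(x)\lessdot\pi_\downarrow(y)$ in $\CC_\gamma$.

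In a quotient of a finite lattice, the lower covers of a class correspond bijectively to the lower covers of its least element, and dually \cite[Proposition~2.2]{RCong}. This proves the first assertion. It also shows that $\cov(\pi^\uparrow(x)w_\circ)=\bigcup_{j\in U(x)}\cov(j)$ for $x\in\CC_\gamma$. Hence $z'=\pi^\uparrow(\row(z))\,w_\circ$ satisfies $\cov(z')=\cov(z)$, and $z'$ is $\gamma^{-1}$-sortable by (C1).

Let $u\preceq z$. Then $u\leq z$ by (C3). Since $W(u')\subseteq W(z')$, we also get $u'\leq z'$ from (C3) for $\gamma^{-1}$. So $\pi^\uparrow(\row(u))\geq\pi^\uparrow(\row(z))$, and applying $\pi_\downarrow$ gives $\row(u)\geq\row(z)$.
\end{proof}

\subsection{The Obstruction in Rank Three}
The next lemma provides an admissible pair that the map $\Phi$ will miss.

\begin{lemma}\label{lem:rank3}
Let $W$ be irreducible of rank three, and suppose that $(W,\gamma)$ is not linear. Then there are an admissible pair $(A_1,A_2)$ in $\CC_\gamma$ and an atom $b\notin A_2$ with the following properties:
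\begin{enumerate}
\item[(i)] $A_1\cup A_2$ has three elements, and no proper parabolic subgroup contains the cover reflections of all three;
\item[(ii)] $b\leq\kappa(j)$ for all $j\in A_1$, and $b\leq\kappa(k)^\star$ for all $k\in A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find an element $v\in\CC_\gamma$ of one of two kinds:
\begin{enumerate}
\item[(a)] $v$ is join-irreducible and lies above two atoms;
\item[(b)] $v$ lies above only one atom, it has two lower covers and one upper cover, and these three elements are join-irreducible.
\end{enumerate}
Write $S=\{r,s,t\}$ with $rt=tr$, and let $o(\cdot)$ denote the order of an element. After possibly exchanging $r$ and $t$, we are in one of the following cases.
\[
\begin{array}{l|l|l|l|c}
\text{case} & v & \text{lower covers} & \text{upper cover} & \text{kind}\\\hline
\gamma=rts & rts=trs & & & \text{(a)}\\
\gamma=rst,\ o(rs)=3,\ o(st)>3 & rstrs=rsrts=srsts & & & \text{(a)}\\
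\gamma=srt & srt=str & sr,\ st & srts=strs & \text{(b)}\\
\gamma=rst,\ o(rs)>3 & rstr=rsrt & rst,\ rsr & rstrs=rsrts & \text{(b)}
\end{array}
\]
For each element, the listed words are closed under braid moves and contain no two equal adjacent letters. So they are all of its reduced words. The first word shows that the element is $\gamma$-sortable. The first letters of these words are the atoms below the element. By Lemma~\ref{lem:nc}, the number of different last letters is its number of lower covers in $\CC_\gamma$. Together with (C2), this verifies the table.

Suppose that $v$ is of kind (a) and lies above the atoms $a$ and $b$. Let $u$ be the element with $\row(u)=v$, and put $A_1=D(u)=U(v)$ and $A_2=\{a\}$. By (C2) we have $\lvert A_1\rvert=2$. For $j\in A_1$ we have $a,b\leq v\leq\kappa(j)$, and $\kappa(a)^\star=\hat1$. So the pair is admissible, and (ii) holds. If $a\preceq u$, then Lemma~\ref{lem:nc} would give $a\leq\row(u)\leq\row(a)=\kappa(a)$, which is false. So $a$ is not in the rank two parabolic subgroup $W(u)$, and (i) follows.

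Suppose that $v$ is of kind (b). Let $j$ be its upper cover, and let $b$ be the atom below it. Put $A_1=\{j\}$ and $A_2=D(v)$. The two elements of $D(v)$ are incomparable and lie above $b$, so $b\notin A_2$. Let $k\in A_2$. We have $b\leq k\leq v=j_\star\leq\kappa(j)$, and $v\leq\kappa(k)^\star$ by \eqref{eq:labels}. The lower covers of $v$ have two upper covers each by (C2), so neither of them is $\kappa(k)$. Hence $v<\kappa(k)^\star$, and therefore $j\leq\kappa(k)^\star$. So the pair is admissible, and (ii) holds. Finally, $j\not\leq v$ implies $j\not\preceq v$. So the cover reflection of $j$ is not in the rank two parabolic subgroup $W(v)$, and (i) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cambrian}}
By Theorem~\ref{thm:sd} and Lemma~\ref{lem:admissible}, the size of $\DM\bigl(\cp{\CC_\gamma}\bigr)$ is the number of admissible sequences with $m$ terms. By Lemma~\ref{lem:nc} and Proposition~\ref{prop:injection}, the map $\Phi$ sends the $\preceq$-multichains injectively to admissible sequences. Now (C4) gives the inequality, and equality holds if and only if this map is surjective.

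We next verify the cases of equality. In a product of two semidistributive lattices, $\Pi(y,y')$ is the disjoint union of $\Pi(y)$ and $\Pi(y')$. So both sides of the inequality are multiplicative, and we may assume that $W$ is irreducible. If $(W,\gamma)$ is linear, which includes rank one, then $\CC_\gamma$ is a Tamari lattice \cite{RCamb}, and Lemma~\ref{lem:count} applies. If $W$ is dihedral of order $2k$, then the proper part of $\CC_\gamma$ is the disjoint union of a chain with $k-1$ elements and a point. By \cite[Theorem~1.1 and Proposition~2.9]{KM}, the poset $\cp{\CC_\gamma}$ is then already a lattice, of size
\[
(k+2)\binom{m+1}{2}-m^2+1=\frac{(m+1)(km+2)}{2}=\Cat^{(m)}(W).
\]

Now suppose that some component has rank at least three and is not linear. Orient the edges of its Coxeter diagram according to the order of the letters in $\gamma$. If every path on three vertices were directed and had unlabeled edges, then the whole diagram would be a directed path of type $A$. So there is a connected set $I\subseteq S$ of size three for which the restriction of $(W,\gamma)$ is not linear. Choose $(A_1,A_2)$ and $b$ in the lattice $[\hat0,w_I]$ as in Lemma~\ref{lem:rank3}.

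In $[\hat0,w_I]$ the role of $\kappa(j)$ is played by $\kappa(j)\wedge w_I$, whose upper cover there is $(\kappa(j)\wedge w_I)\vee j\leq\kappa(j)^\star$. So admissibility and property (ii) remain valid in $\CC_\gamma$. Let $s\in S\setminus I$, and let $j\leq w_I$ be join-irreducible. Then $j\wedge s=\hat0$, so $j\leq\kappa(s)$. Also $j\preceq w_I$, so Lemma~\ref{lem:nc} gives $s\leq\row(w_I)\leq\kappa(j)$. It follows that
\[
\bigl(A_1,\ A_2\cup(S\setminus I),\ \emptyset,\ldots,\emptyset\bigr)
\]
is admissible.

Suppose that this sequence equals $\Phi(z_1,\ldots,z_m)$ for a $\preceq$-multichain. Then $D(z_1)=A_1$ and $A_2\cup(S\setminus I)\subseteq D(z_2)$. Since $W(z_1)\subseteq W(z_2)$, the parabolic subgroup $W(z_2)\cap W_I$ of $W_I$ contains the cover reflections of all elements of $A_1\cup A_2$. By (i) it equals $W_I$. As $W(z_2)$ also contains $S\setminus I$, we get $W(z_2)=W$, so $z_2=w_\circ$ and $D(z_2)=S$. By (ii) we have $b\leq\row(z_1)$, so \eqref{eq:phi} puts $b$ into the second term of the sequence. This contradicts $b\in I\setminus A_2$. Hence the inequality is strict.

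Finally, the set $B=A_1\cup A_2\cup\{b\}\cup(S\setminus I)$ has $n+1$ elements. The relations above and $\kappa(b)^\star=\hat1$ show that $j\leq\kappa(k)^\star$ for all $j,k\in B$. So $B\subseteq\Pi(\bigvee B)$. By Theorem~\ref{thm:sd}, the size of the completion is a polynomial in $m$ of degree at least $n+1$, whereas $\Cat^{(m)}(W)$ has degree $n$. \qed

\subsection{The Cyclic Tamari Lattices}
Let $n\geq2$. A \emph{periodic forest} is a set of pairs of integers $(k,l)$ with $k<l$ that satisfies the two conditions defining a forest and is invariant under $(k,l)\mapsto(k+n,l+n)$. Periodic forests are precisely the inversion sets of the $312$-avoiding translation-invariant total orders on $\mathbb{Z}$. Ordered by inclusion, they therefore form the cyclic Tamari lattice $\CT_n$. Barkley and Defant \cite{BD} proved that $\CT_n$ is semidistributive and has $\binom{2n}{n}$ elements. Rows, children and prunings are defined as before, where prunings are now required to be periodic.

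\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Meets in $\CT_n$ are intersections. If $Y\in\CT_n$ contains $(g,g+n)$, then it contains $(g,l)$ for all $l>g$. In particular, every child $h$ of $g$ satisfies $h\leq g+n$, since otherwise $(g+n,h)\in Y$.

For $g\leq h\leq g+n$, let $\mu_{g,h}$ consist of all pairs except the translates of those $(k,l)$ with $g\leq k<h\leq l$. This is a periodic forest. For $g<h$, the difference $\mu_{g+1,h}\setminus\mu_{g,h}$ consists of the translates of the pairs $(g,l)$ with $l\geq h$. The proof of Lemma~\ref{lem:prunings} now applies with two changes.
\begin{itemize}
\item If $h>g$ is minimal with $(g,h)\notin Y$, then $h\leq g+n$ by the observation above. So $\mu_{g,h}$ is defined.
\item A periodic forest that strictly contains $\mu_{g,h}$ contains $(g,h)$ as before. It then contains $(g,g+n)$, because $h=g+n$ or $(h,g+n)\in\mu_{g,h}$. So it contains all pairs $(g,l)$.
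\end{itemize}
Hence $C(Y)$ is the set of prunings of $Y$, and \eqref{eq:count} holds for $\CT_n$. The coatoms $\mu_{g,g+1}$ have empty intersection, so the completion is semidistributive by Theorem~\ref{thm:sd}.

Each integer is a child of at most one integer, so $c_1+\cdots+c_n\leq n$. We claim that $h$ is a child of $g<h$ if and only if $h$ is not a child of any $k$ with $g<k<h$, and $g$ has fewer than $c_g$ children smaller than $h$. These conditions are clearly necessary. If they hold, then $g$ has a child $h'\geq h$, so $(g,h)\in Y$. Then $h$ is a child of the largest $k$ with $(k,h)\in Y$, and this $k$ must be $g$.

By induction on $h-g$, the claim shows that $(c_1,\ldots,c_n)$ determines the child relation, and hence its transitive closure $Y$. There are $\binom{2n}{n}=\lvert\CT_n\rvert$ vectors of $n$ nonnegative integers with sum at most $n$, so each of them occurs exactly once. Therefore
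\[
\bigl\lvert\CT_n^{[m]}\bigr\rvert=\sum_{c_1+\cdots+c_n\leq n}\ \prod_{g=1}^n\binom{c_g+m-1}{c_g}=[x^n]\,\frac{1}{(1-x)^{mn+1}}=\binom{(m+1)n}{n}.\qedhere
\]
\end{proof}

\end{document}
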